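\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Limits of robust random walks for all transport costs]{Drift or jumps: limits of distributionally robust random walks for all monotone transport costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk approximating a L\'evy process may replace, in every step of length $h$, its transition probability by any law within transport distance of order $h$. For the $p$-Wasserstein distance with $p>1$, the scaling limit is known to carry only drift uncertainty. We determine the limit for all $p\in(0,\infty]$. For $p\le1$ it carries nonparametric jump uncertainty and solves an explicit nonlocal equation. More generally, for arbitrary increasing costs of the distance, we give a necessary and sufficient condition for convergence, list all limits, and characterize those with drift uncertainty only. We also prove convergence on the path space, and show that for Brownian motion and $p=1$ the error is exactly of order $\sqrt{h\log(1/h)}$.
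\end{abstract}
\maketitle

\section{Introduction and main results}

Uncertainty about a L\'evy process is usually modelled by letting its characteristics vary in a prescribed set, see \cite{DKN,HP,NN}. Bartl, Eckstein, and Kupper \cite{BEK} instead let a random walk choose each transition probability from a Wasserstein ball. For $p\in(1,\infty)$ and a L\'evy process with finite $p$-th moment, they showed that only an uncertain \emph{drift} survives in the continuous-time limit. Here we find out exactly when this collapse takes place and what happens otherwise.

Let $X$ be any $\R^d$-valued L\'evy process, with marginals $(\mu_t)_{t\ge0}$, generator $A$, and L\'evy measure $\Pi$. Fix step sizes $h_n\to0$ and probabilities $\rho_n$ on $\R^d$ such that, for all $g\in C_b^\infty(\R^d)$ and $x\in\R^d$,
\begin{equation}\label{eq:rho}
A_ng(x):=\frac1{h_n}\int \big(g(x+z)-g(x)\big)\,\rho_n(dz)\longrightarrow Ag(x).
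\end{equation}
This is the usual condition for the walk with steps $\rho_n$ to approximate $X$. It holds for $\rho_n=\mu_{h_n}$, and for binomial approximations of Brownian motion. No moments are assumed. For $\delta>0$ and $p\in(0,\infty]$, set\footnote{We put $\cW_p(\rho,\nu):=\inf\|Y-Z\|_{L^p}$ for $p\in[1,\infty]$ and $\cW_p(\rho,\nu):=\inf E|Y-Z|^p$ for $p<1$, where $Z\sim\rho$ and $Y\sim\nu$. The value $+\infty$ is allowed.}
\begin{equation}\label{eq:S}
S_nf(x):=\sup\Big\{\int f(x+y)\,\nu(dy):\cW_p(\rho_n,\nu)\le\delta h_n\Big\},
\qquad \sS^n(t):=S_n^{\lfloor t/h_n\rfloor},
\end{equation}
for $f$ in the space $\BUC(\R^d)$ of bounded uniformly continuous functions.

\begin{proposition}[Semigroup]\label{prop:intro}
For every $p\in(0,\infty]$ and $f\in\BUC(\R^d)$, the limit $\sS(t)f(x):=\lim_n\sS^n(t)f(x)$ exists locally uniformly in $(t,x)$. It defines a strongly continuous semigroup of monotone sublinear contractions on $\BUC(\R^d)$. If $f\in C_0(\R^d)$, then $\sS(t)f\in C_0(\R^d)$ and the convergence is uniform in $x$.
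\end{proposition}

\begin{theorem}[Feynman--Kac for all orders]\label{thm:intro}
The function $u(t,x):=\sS(t)f(x)$ is the unique bounded uniformly continuous viscosity solution of
\begin{equation}\label{eq:PDE}
\partial_tu=Au+\sG u\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=f.
\end{equation}
Here $\sG g=\delta|\nabla g|$ if $p\in(1,\infty]$. If $p\in(0,1]$, then
\[
\sG g(x)=\inf\Big\{\lambda\delta+\int(g^\lambda-g)(x+z)\,\Pi(dz):\lambda>0,\ g^\lambda(x)=g(x)\Big\},
\]
where $g^\lambda(x):=\sup_{a\in\R^d}\big(g(x+a)-\lambda|a|^p\big)$.
\end{theorem}

\begin{remark}
For $p\le1$ the uncertainty remains nonparametric: in the limit, the process can create new jumps and displace the jumps of $X$. For Brownian motion and $p=1$, the equation reads
\[
\partial_tu=\tfrac12\Delta u+\delta\Lambda u,\qquad \Lambda g(x):=\sup_{a\ne0}\frac{g(x+a)-g(x)}{|a|},
\]
so the local slope $|\nabla u|$ is replaced by the global one. If $\Pi\neq0$, then $\sG$ also depends on the jumps of the baseline process.
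\end{remark}

These results are special cases of a classification. Let $c_n\colon[0,\infty)\to[0,\infty]$ be \emph{costs}, by which we mean nondecreasing left-continuous functions vanishing at $0$. Put
\[
\cT_n(\nu):=\inf\{Ec_n(|Y-Z|):Z\sim\rho_n,\ Y\sim\nu\},
\]
and replace the constraint in \eqref{eq:S} by $\cT_n(\nu)\le kh_n$, where $k>0$ is the \emph{budget}. The largest speed which budget $s$ can buy with displacements of size at most $\eps\in(0,1]$ is
\[
\beta_n^\eps(s):=h_n^{-1}\sup\{E\xi:0\le\xi\le\eps,\ Ec_n(\xi)\le sh_n\}.
\]
We call $(c_n)$ \emph{degenerate} if $\beta_n^1(1)\to\infty$. We say that $(c_n)$ has \emph{characteristics} $(\beta,c)$ if $c$ is a cost, $c_n(r)\to c(r)$ at all continuity points $r>0$ of $c$, and
\begin{equation}\label{eq:char}
\lim_{\eps\downarrow0}\liminf_{n\to\infty}\beta_n^\eps(s)=\lim_{\eps\downarrow0}\limsup_{n\to\infty}\beta_n^\eps(s)=\beta(s)<\infty\qquad\text{for all }s>0.
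\end{equation}
In this case we set $g^\lambda(x):=\sup_a(g(x+a)-\lambda c(|a|))$ for $\lambda>0$, and
\begin{equation}\label{eq:K}
K_\lambda g(x):=\sup_{s>0}\big(\beta(s)|\nabla g(x)|-\lambda s\big)+\int(g^\lambda-g)(x+z)\,\Pi(dz)
\end{equation}
if $g^\lambda(x)=g(x)$. Otherwise $K_\lambda g(x):=\infty$.

\begin{theorem}[Classification]\label{thm:class}
\leavevmode
\begin{enumerate}[(i)]
\item The limit $\lim_n\sS^n(t)f(x)$ exists for all $k>0$, $t\ge0$, $x\in\R^d$, and $f\in\BUC(\R^d)$ if and only if $(c_n)$ is degenerate or has characteristics. Every sequence of costs has a subsequence of one of these two kinds.
\item If $(c_n)$ is degenerate, the limit equals $\sup f$ for $t>0$. If it has characteristics, the convergence is locally uniform and the limit is the unique bounded uniformly continuous viscosity solution of \eqref{eq:PDE} with
\[
\sG g=G_kg:=\inf_{\lambda>0}(\lambda k+K_\lambda g).
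\]
\item A pair $(\beta,c)$ occurs as characteristics if and only if $c$ is a cost and $\beta\colon(0,\infty)\to[0,\infty)$ is concave and nondecreasing with
\begin{equation}\label{eq:comp}
\beta(s)\ge\sigma s\quad\text{for all }s>0,\qquad\text{where }\sigma:=\limsup_{r\downarrow0}r/c(r).
\end{equation}
Different pairs give different families $(G_k)_{k>0}$.
\item The operator $G_k$ is local if and only if $c=\infty$ on $(0,\infty)$. In this case $G_kg=\beta(k)|\nabla g|$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:table}
For balls of radius $\delta h_n$ we obtain the following characteristics, where $r>0$.
\[
\begin{array}{l|c|c|c|c}
\text{distance}&c_n(r)&k&\beta(s)&c(r)\\\hline
\cW_\infty&\infty 1_{\{r>\delta h_n\}}&1&\delta&\infty\\
\cW_p,\ 1<p<\infty&h_n^{1-p}r^p&\delta^p&s^{1/p}&\infty\\
\cW_1&r&\delta&s&r\\
\cW_p,\ p<1&r^p&\delta&0&r^p\\
\text{total variation}&1&\delta&0&1\\
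\text{Prokhorov}&1_{\{r>\delta h_n\}}&\delta&\delta&1\\
\cW_{p_n},\ p_n\downarrow1&h_n(r/(\delta h_n))^{p_n}&1&\delta s&e^\tau r/\delta
\end{array}
\]
In the last line we assume $(p_n-1)\log(1/h_n)\to\tau\in[0,\infty]$. For the powers $p\ge1$, Jensen's inequality shows that a constant $\xi$ is optimal. In the other lines, use $r\le\eps^{1-p}c_n(r)$, $r\le\eps c_n(r)$, and $r\le\delta h_n+\eps c_n(r)$ for $r\le\eps$, respectively. Thus the collapse to drift uncertainty occurs exactly when $(p_n-1)\log(1/h_n)\to\infty$. Inside this window, Brownian motion gives $\sG g=\delta\max\{|\nabla g|,e^{-\tau}\Lambda g\}$.
\end{remark}

Approximating walks, Donsker-type theorems, and the speed of convergence were all raised as questions in \cite{BEK}. The first is covered by \eqref{eq:rho}. For the second, let $Y$ be the canonical process on the Skorokhod space $D([0,\infty);\R^d)$. Let $\cP_n$ be the set of laws under which $Y_0=0$, $Y$ moves only at multiples of $h_n$, and the conditional law $\nu$ of each step given the past satisfies $\cT_n(\nu)\le kh_n$. Let $\cP$ be the set of laws under which $Y_0=0$ and
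\[
g(Y_t)-\int_0^t(Ag+G_kg)(Y_r)\,dr
\]
is a supermartingale for every $g\in C_b^\infty(\R^d)$.

\begin{theorem}[Donsker]\label{thm:donsker}
Let $(c_n)$ have characteristics with $\sup c=\infty$, as is the case for every $\cW_p$. Then every sequence $Q_n\in\cP_n$ is tight and has all its limit points in $\cP$. Conversely, every $Q\in\cP$ is the weak limit of some sequence $Q_n\in\cP_n$.
\end{theorem}

\begin{theorem}[Exact rate at $p=1$]\label{thm:rate}
Let $X$ be a standard Brownian motion, $\rho_n=\mu_{h_n}$, $p=1$, and $\omega_n:=\sqrt{h_n\log(1/h_n)}$. For bounded Lipschitz $f$ and $t>0$,
\[
\limsup_{n\to\infty}\omega_n^{-1}\|\sS^n(t)f-\sS(t)f\|_\infty<\infty .
\]
The corresponding limit inferior is positive whenever $\sS(t)f$ is not constant, for instance if $0\le f\in C_0(\R^d)$ and $f\ne0$.
\end{theorem}

In Section \ref{sec:2} we prove the limit theorem in a convex version, in which the constraint is replaced by a penalty. Section \ref{sec:3} contains the proofs of the last two theorems.

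\vspace{1em}
\noindent{\bf Related literature and possible extensions.}
The result of \cite{BEK} was extended to further Markov processes in \cite{FKN1} and to min-max problems in \cite{NNPS}, both for $p\in(1,\infty)$. Superlinear transport penalties are treated, with rates, in \cite{KNS}, and fluid limits leading to first-order equations in \cite{GYK}. The closest work is that of Fuhrmann, Kupper, and Nendel \cite{FKN2}. They allow approximating reference laws without moments, and any penalty bounded below by a transport cost $h\ell(|a|/h)$ with $\ell$ \emph{superlinear}. The correction is then a function of the gradient. Under a martingale constraint and another scaling it is a function of the Hessian. In particular, the limit for $p>1$ in Theorem \ref{thm:intro} is known. The new limits are those with $c\not\equiv\infty$ on $(0,\infty)$, which superlinearity excludes.

Several of our tools are borrowed. Formula \eqref{eq:K} is an infinitesimal form of the duality in \cite{BM,GK}. That $p=1$ is exceptional for one-period problems is known from sensitivity analysis \cite{BDOW}. Transport with an unlimited reservoir goes back to \cite{FG}, and is used for L\'evy measures in, e.g., \cite{KL}. Passing from generators to semigroups follows the philosophy of \cite{BDKN}, and we use the mollification argument of Krylov \cite{Kr}, see also \cite{BJKL}. Limit theorems for walks under other kinds of uncertainty can be found in \cite{DNS,HJLP}.

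We do not treat state-dependent dynamics or martingale constraints. The optimal rate at $p=1$ for a general L\'evy process also remains open.

\section{Convex version and proof of the scaling limit}\label{sec:2}

We often write $h$ for $h_n$. By $\|g\|_j$ we denote the largest supremum norm of the derivatives of $g$ of order $0,\dots,j$, where derivatives carry the operator norm. Let $\varphi\colon[0,\infty]\to[0,\infty]$ be nondecreasing with $\varphi(0+)=0$ and $\varphi(\infty)=\infty$. Define
\begin{equation}\label{eq:Sphi}
S_nf(x):=\sup_{(Z,U)}\Big(Ef(x+Z+U)-h\varphi\big(h^{-1}Ec_n(|U|)\big)\Big),
\end{equation}
where $(Z,U)$ ranges over all pairs of random vectors with $Z\sim\rho_n$. Since optimal couplings exist, this equals $\sup_\nu(\int f(x+y)\,\nu(dy)-h\varphi(\cT_n(\nu)/h))$. The setting of the introduction is $\varphi=\infty1_{(k,\infty]}$. The operator $S_n$ is monotone and convex, maps $0$ to $0$, and commutes with translations and with adding constants. Hence it is a contraction and preserves moduli of continuity.

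By mixing distributions, $\beta_n^\eps$ is concave in $s$. It is nondecreasing in $s$ and $\eps$, and replacing $\xi$ by $\eps\xi$ gives $\beta^\eps_n\ge\eps\beta_n^1$. Moreover, $\beta_n^\eps(s')\le(s'/s)\beta_n^\eps(s)$ for $s\le s'$. Thus, by Helly's theorem and a diagonal argument, every nondegenerate sequence has a subsequence with characteristics, and $\beta$ is concave and nondecreasing.

Until Theorem \ref{thm:convex} has been proved, we assume that $(c_n)$ has characteristics $(\beta,c)$. Then $\bar\beta(k):=\sup_n\beta_n^1(k)$ is finite, $\bar\beta(k)\le\bar\beta(1)\max\{k,1\}$, and
\begin{equation}\label{eq:L1}
Ec_n(|U|)\le kh\quad\text{implies}\quad E[|U|\wedge1]\le\bar\beta(k)h .
\end{equation}
We further assume that for every $L>0$ there is $k_L$ such that
\begin{equation}\label{eq:growth}
\varphi(k)\ge L\bar\beta(k)\qquad\text{for all }k\ge k_L .
\end{equation}
This holds for every superlinear $\varphi$, and so for balls. It also holds for the penalties in \cite{BEK}, for which $\bar\beta(k)\le k^{1/p}$.

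We begin with standard consequences of \eqref{eq:rho}.

\begin{lemma}\label{lem:rho}
\leavevmode
\begin{enumerate}[(i)]
\item If $j_nh_n\to t$, then $\rho_n^{*j_n}\to\mu_t$ weakly.
\item If $0\le\chi\in C_b^\infty(\R^d)$ vanishes near $0$, then $h^{-1}\chi\rho_n\to\chi\Pi$ weakly.
\item $\|A_ng-Ag\|_\infty\to0$, uniformly over bounded subsets of $C_b^3(\R^d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply \eqref{eq:rho} to trigonometric functions. For (ii), apply it to $\chi g$. Testing with smooth truncations of $z_i$ and $|z|^2$, Taylor's formula gives, for $R\ge2$,
\[
|A_ng(0)|+|Ag(0)|\le C\|g\|_{C^2(\{|z|\le R\})}+\eps_R\|g\|_\infty .
\]
Here $C$ and $\eps_R$ do not depend on $n$, and $\eps_R\to0$ by (ii). Now (iii) follows from the Arzel\`a--Ascoli theorem and translation invariance.
\end{proof}

Next we describe the perturbations available in the limit. A \emph{control} is a triple $\theta=(s,b,\gamma)$, where $s>0$, $b\in\R^d$ satisfies $|b|\le\beta(s)$, and $\gamma$ is a finite measure on $\R^d\times\R^d$ whose first marginal is dominated by $\Pi$ on $\R^d\setminus\{0\}$. Put
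\[
\cL^\theta g(x):=b\cdot\nabla g(x)+\int\big(g(x+z+a)-g(x+z)\big)\,\gamma(dz,da),
\qquad \kappa(\theta):=s+\int c(|a|)\,d\gamma .
\]
So $\gamma$ turns jumps $z$ into jumps $z+a$, and the supply at $z=0$ is unlimited. The operator $A+\cL^\theta$ generates a L\'evy process, whose transition semigroup we denote by $P_t^\theta$. We call $\theta$ \emph{simple} if
\begin{equation}\label{eq:simple}
\gamma=\sum_{i=1}^N\big(q_i(z)\,\Pi(dz)+m_i\,\delta_0(dz)\big)\otimes\delta_{a_i}(da),
\end{equation}
where $m_i\ge0$, $0\le q_i\in C_c(\R^d\setminus\{0\})$, $\sum_iq_i\le1$, and each $|a_i|>0$ is a continuity point of $c$ with $c(|a_i|)<\infty$.

\begin{lemma}\label{lem:recovery}
Let $k>0$ and let $\theta$ be a control with $\kappa(\theta)\le k$.
\begin{enumerate}[(i)]
\item There are simple controls $\theta_j$ with $\kappa(\theta_j)<k$ and $\cL^{\theta_j}g\to\cL^\theta g$ pointwise for all $g\in C_b^1(\R^d)$.
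\item If $\theta$ is simple and $\kappa(\theta)<k$, there are laws $\nu_n$ which satisfy \eqref{eq:rho} with $A+\cL^\theta$ in place of $A$, and $\cT_n(\nu_n)\le kh$ for large $n$.
\item $|b|+\int(|a|\wedge1)\,d\gamma\le\bar\beta(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose Borel maps $T_j$ with finite range, $T_j(a)\to a$, and $|T_j(a)|\le|a|$, such that $|T_j(a)|$ is zero or a continuity point of $c$. Replace $a$ by $T_j(a)$ and discard the mass with $T_j(a)=0$. This does not increase $\kappa$, and gives \eqref{eq:simple} with $q_i\in L^1(\Pi)$. Multiply the triple by $1-1/j$. By concavity of $\beta$ it remains a control, and now $\kappa<k$. Finally, approximate $(q_i)$ in $L^1(\Pi)$ by a compactly supported continuous function with values in the simplex.

(ii) We have $\liminf_n\beta_n^\eps(s)\ge|b|$ for every $\eps$. Hence there are $\eps_n\to0$ and random variables $\xi_n\in[0,\eps_n]$ with $Ec_n(\xi_n)\le sh$ and $E\xi_n/h\to|b|$. Write $b=|b|e$ with $|e|=1$. Given $Z\sim\rho_n$, let $U'=a_i$ with probability $q_i(Z)$, and $U'=0$ otherwise. Let $U''=a_i$ with probability $hm_i$, and $U''=0$ otherwise. Take $(Z,U')$, $U''$, and $\xi_n$ independent. Let $U$ be $U'$ if this is nonzero, else $U''$ if this is nonzero, and else $\xi_ne$. By Lemma \ref{lem:rho}(ii),
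\[
h^{-1}Ec_n(|U|)\le s+\sum_ic_n(|a_i|)\Big(h^{-1}\!\int q_i\,d\rho_n+m_i\Big)\longrightarrow\kappa(\theta)<k .
\]
Note that $Z\to0$ in probability and that $U'$ and $U''$ are nonzero with probability $O(h)$. Therefore the three cases contribute to $h^{-1}E[g(Z+U)-g(Z)]$ terms which converge to
\[
\sum_i\int q_i(z)\big(g(z+a_i)-g(z)\big)\,\Pi(dz),\qquad\sum_im_i\big(g(a_i)-g(0)\big),\qquad b\cdot\nabla g(0).
\]
Their sum is $\cL^\theta g(0)$, so we may take $\nu_n$ to be the law of $Z+U$.

(iii) In the situation of (ii), $h^{-1}E[|U|\wedge1]$ converges to the left-hand side, so \eqref{eq:L1} applies. The general case follows from the approximation in (i).
\end{proof}

\begin{lemma}\label{lem:dual}
For $g\in C_b^1(\R^d)$ and $k,\lambda>0$,
\[
G_kg=\sup_{\kappa(\theta)\le k}\cL^\theta g\qquad\text{and}\qquad K_\lambda g=\sup_{k>0}(G_kg-\lambda k).
\]
In particular, $0\le G_kg\le2\|g\|_1\bar\beta(k)$.
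\end{lemma}
\begin{proof}
Fix $x$ and put $F(k):=\sup_{\kappa(\theta)\le k}\cL^\theta g(x)$. Lemma \ref{lem:recovery}(iii) gives $0\le F(k)\le2\|g\|_1\bar\beta(k)$. The controls form a convex set on which $\cL^\theta$ and $\kappa$ are affine, so $F$ is concave and nondecreasing. Moreover,
\[
\sup_{k>0}(F(k)-\lambda k)=\sup_\theta\big(\cL^\theta g(x)-\lambda\kappa(\theta)\big),
\]
and this supremum splits into three. The pair $(s,b)$ gives the first term in \eqref{eq:K}. The mass of $\gamma$ on $\{z=0\}$ gives $0$ if $g^\lambda(x)=g(x)$, and $\infty$ otherwise. The remaining mass gives at most the integral in \eqref{eq:K}. To approach this integral, partition a large compact subset of $\R^d\setminus\{0\}$ into small cells and use one nearly optimal $a$ on each cell. Thus the supremum is $K_\lambda g(x)$. Concave duality yields $F(k)=\inf_{\lambda>0}(\lambda k+K_\lambda g(x))=G_kg(x)$.
\end{proof}

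The generator in the convex case is
\[
\sA g:=Ag+\sG g,\qquad \sG g:=\sup_{k>0}\big(G_kg-\varphi(k)\big)\ge0 .
\]
By \eqref{eq:growth}, only $k\le k_L$ matters if $2\|g\|_1\le L$. With Lemma \ref{lem:recovery}(iii), this gives
\begin{equation}\label{eq:Alip}
\|\sA g-\sA g'\|_\infty\le C_R\|g-g'\|_2\qquad\text{whenever }\|g\|_2,\|g'\|_2\le R .
\end{equation}
By translation invariance, $\sA g$ is bounded and Lipschitz for $g\in C_b^3(\R^d)$.

The next lemma is the central estimate. It says that the controls exhaust what the walk can do.

\begin{lemma}\label{lem:key}
We have $S_ng\le g+h\sA g+o(h)$, uniformly on $\R^d$ and uniformly over bounded subsets of $C_b^3(\R^d)$.
\end{lemma}
\begin{proof}
By translation invariance we work at $x=0$. Let $2\|g\|_3\le L$ and put $D_z(a):=g(z+a)-g(z)$. Then
\begin{equation}\label{eq:D}
\begin{gathered}
|D_z(a)|\le L(|a|\wedge1),\qquad|D_z(a)-D_0(a)|\le L|z|(|a|\wedge1),\\
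|D_0(a)-\nabla g(0)\cdot a|\le L|a|^2 .
\end{gathered}
\end{equation}
We claim that, for $0<k_0<k_1$,
\begin{equation}\label{eq:claim}
h^{-1}ED_Z(U)\le G_kg(0)+o(1),
\end{equation}
uniformly over $g$, over $k\in[k_0,k_1]$, and over $(Z,U)$ with $Ec_n(|U|)\le kh$. This suffices. Indeed, put $k:=h^{-1}Ec_n(|U|)$. If $k\ge k_L$, then $h^{-1}ED_Z(U)-\varphi(k)\le0$ by \eqref{eq:L1} and \eqref{eq:growth}. If $k<k_0$, apply \eqref{eq:claim} with $k_0$ and use $G_{k_0}g\le\sG g+\varphi(k_0)$. As $\varphi(0+)=0$, we obtain $S_ng\le g+hA_ng+h\sG g+o(h)$, and Lemma \ref{lem:rho}(iii) concludes.

In the infimum defining $G_kg(0)$, it is enough to consider $\lambda\le(L\bar\beta(k_1)+1)/k_0$ with $K_\lambda g(0)<\infty$. Fix such a $\lambda$. The function $w:=g^\lambda-g$ satisfies $0\le w\le L$, $\Lip(w)\le L$, and $w(0)=0$. Let $H$ be the first term in \eqref{eq:K} at $x=0$. Given $\eps_1\in(0,1)$, choose $\eps_2\in(0,\eps_1)$ such that, for large $n$,
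\[
\eps_2\,\rho_n(|z|>\eps_1)\le\eps_1h\qquad\text{and}\qquad\beta_n^{\eps_2}(s)\le\beta(s+\eps_1)+\eps_1\quad\text{for all }s\in[0,k_1].
\]
The latter follows from \eqref{eq:char} on a finite grid of mesh $\eps_1$ and monotonicity in $s$. Let $s_1$ and $s_2$ be the contributions of $\{|U|\le\eps_2\}$ and $\{|U|>\eps_2\}$ to $h^{-1}Ec_n(|U|)$. Below, $C$ depends only on $L$, $k_0$, $k_1$, and $\bar\beta(k_1)$.

(a) On $\{|U|\le\eps_2\}$, \eqref{eq:D} gives
\[
D_Z(U)\le(|\nabla g(0)|+2L\eps_1)|U|+L\eps_21_{\{|Z|>\eps_1\}} .
\]
Since $E[|U|;|U|\le\eps_2]\le h\beta_n^{\eps_2}(s_1)$, it follows that
\[
h^{-1}E[D_Z(U);|U|\le\eps_2]\le|\nabla g(0)|\beta(s_1+\eps_1)+C\eps_1\le H+\lambda s_1+C\eps_1 .
\]

(b) Put $\eta:=\eps_1\eps_2$. For large $n$,
\begin{equation}\label{eq:shrink}
c\big((r-\eta)^+\big)\le c_n(r)+\eta\qquad\text{whenever }c_n(r)\le L/\eta .
\end{equation}
Otherwise, along a subsequence, there are counterexamples $r_n\to r\in[\eta,\infty]$ with $c_n(r_n)\to m<\infty$. By monotonicity, $c\le m$ on $[0,r)$. Since $r_n-\eta<r$ eventually, this is a contradiction.

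For all $z$ and $a$ we now have
\begin{equation}\label{eq:point}
D_z(a)\le w(z)+(\lambda+\eta)c_n(|a|)+(L+\lambda)\eta .
\end{equation}
If $c_n(|a|)>L/\eta$, this is clear from $D_z(a)\le L$. Otherwise, shorten $a$ to a vector $a'$ of length $(|a|-\eta)^+$, and use $D_z(a')\le w(z)+\lambda c(|a'|)$ and \eqref{eq:shrink}.

On $\{|U|>\eps_2\}$, apply \eqref{eq:point} with $z=Z$ if $|Z|>\eps_1$. If $|Z|\le\eps_1$, apply it with $z=0$, at the additional price $L\eps_1(|U|\wedge1)$ from \eqref{eq:D}. By \eqref{eq:L1}, $P(|U|>\eps_2)\le\bar\beta(k_1)h/\eps_2$. Hence
\[
h^{-1}E[D_Z(U);|U|>\eps_2]\le h^{-1}\int_{\{|z|>\eps_1\}}w\,d\rho_n+\lambda s_2+C\eps_1 .
\]
By Lemma \ref{lem:rho}(ii), the first term on the right is at most $\int w\,d\Pi+o(1)$. This is uniform, because the functions $w$ are nonnegative, uniformly bounded, and uniformly Lipschitz.

Adding (a) and (b) gives $h^{-1}ED_Z(U)\le\lambda k+K_\lambda g(0)+C\eps_1+o(1)$, which proves \eqref{eq:claim}.
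\end{proof}

From now on, a function of $(t,x)$ is called \emph{smooth} if it is $C^\infty$ and it is bounded, with all its derivatives, on bounded time intervals. If $v$ is smooth and $\partial_tv\ge\sA v$ on $[0,T]\times\R^d$, then Lemma \ref{lem:key} gives $S_nv(t)\le v(t+h)+o(h)$ uniformly. Iterating, we get
\begin{equation}\label{eq:super}
\sS^n(t)v(0)\le v(t)+o(1)\qquad\text{uniformly on }[0,T]\times\R^d .
\end{equation}

We call $w\in\BUC([0,\infty)\times\R^d)$ \emph{excessive} if
\begin{equation}\label{eq:exc}
w(t+r)\ge P_r^\theta w(t)-r\varphi(k)
\end{equation}
for all $t\ge0$, $r,k>0$, and simple $\theta$ with $\kappa(\theta)<k$. Let $w^\eps$ be the average of the translates $w(\cdot+r,\cdot+y)$ against a smooth probability density supported in $(0,\eps)\times\{|y|<\eps\}$. Then $w^\eps$ is smooth, converges uniformly to $w$, and again satisfies \eqref{eq:exc}. Differentiating at $r=0$ and using Lemmas \ref{lem:recovery}(i) and \ref{lem:dual} gives
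\begin{equation}\label{eq:moll}
\partial_tw^\eps\ge\sA w^\eps .
\end{equation}

\begin{proposition}\label{prop:semi}
For $f\in\BUC(\R^d)$, the limit $\sS(t)f:=\lim_n\sS^n(t)f$ exists locally uniformly in $(t,x)$. It is the smallest excessive function $w$ with $w(0)\ge f$. The operators $\sS(t)$ form a strongly continuous semigroup of monotone convex contractions on $\BUC(\R^d)$. If $\sup c=\infty$ and $f\in C_0(\R^d)$, then $\sS(t)f\in C_0(\R^d)$ and the convergence is uniform in $x$.
\end{proposition}
\begin{proof}
For $g\in C_b^\infty(\R^d)$, Lemma \ref{lem:key} and $S_ng\ge g+hA_ng$ show that $\|S_ng-g\|_\infty\le C_gh$ for large $n$. Therefore
\[
\|S_n^jf-S_n^if\|_\infty\le2\|f-g\|_\infty+C_g|j-i|h .
\]
Also, $S_n^jf$ has the modulus of continuity of $f$. So every subsequence of $\sS^n(\cdot)f$ has a locally uniform limit point $u\in\BUC([0,\infty)\times\R^d)$ with $u(0)=f$.

Each such $u$ is excessive. Indeed, with $\nu_n$ from Lemma \ref{lem:recovery}(ii) and $j_n:=\lfloor(t+r)/h\rfloor-\lfloor t/h\rfloor$,
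\[
\sS^n(t+r)f(x)\ge\int\sS^n(t)f(x+y)\,\nu_n^{*j_n}(dy)-j_nh\varphi(k),
\]
and Lemma \ref{lem:rho}(i), applied to $\nu_n$, lets us pass to the limit. On the other hand, if $w$ is excessive and $w(0)\ge f$, then \eqref{eq:super} and \eqref{eq:moll} yield
\begin{equation}\label{eq:upper}
\sS^n(t)f\le w(t)+o(1)\qquad\text{uniformly on }[0,T]\times\R^d .
\end{equation}
Thus every limit point is the smallest such $w$, and the whole sequence converges.

Since $t\mapsto\sS(t+r)f$ is excessive, minimality gives $\sS(t)\sS(r)f\le\sS(t+r)f$. The reverse inequality follows by applying $\sS^n(t)$ to $\sS^n(r)f\le\sS(r)f+o(1)$. The remaining semigroup properties are inherited from $S_n$.

Now let $\sup c=\infty$. Let $\chi$ be smooth and constant outside a compact set, and put $\chi_R:=\chi(\cdot/R)$. For $\kappa(\theta)\le k$ and $R\ge R_0\ge1$, Lemma \ref{lem:recovery}(iii) gives
\[
|\cL^\theta\chi_R|\le C\Big(\frac{|b|}R+\int\Big(\frac{|a|}R\wedge1\Big)\,d\gamma\Big)\le C\Big(\frac{R_0\bar\beta(k)}R+\frac k{c(R_0)}\Big).
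\]
Also $\|A\chi_R\|_\infty\to0$. Using \eqref{eq:super} with $v=\chi_R+t\|\sA\chi_R\|_\infty$, we conclude that
\begin{equation}\label{eq:barrier}
\lim_{R\to\infty}\|\sA\chi_R\|_\infty=0\qquad\text{and}\qquad\sS^n(t)\chi_R\le\chi_R+t\|\sA\chi_R\|_\infty+o(1).
\end{equation}
For $f\in C_0(\R^d)$ and $\eta>0$, we have $f\le\eta+\chi_R$ for a suitable compactly supported $\chi$ and all large $R$. Hence $(\sS(t)f)^+$ vanishes at infinity, uniformly in $t\le T$. The same is true of $(\sS^n(t)f)^-$, uniformly in $n$, because $S_n^jf\ge\int f(\cdot+y)\,\rho_n^{*j}(dy)$ and the laws $\rho_n^{*j}$ with $jh\le T$ are tight. Together with \eqref{eq:upper}, this proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:gen}
For $g\in C_b^\infty(\R^d)$, we have $\|\sS(r)g-g-r\sA g\|_\infty=o(r)$ as $r\downarrow0$. This holds uniformly over all $g$ with $\|g\|_4\le R$.
\end{proposition}
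\begin{proof}
By excessivity and Taylor's formula for $P_r^\theta$,
\[
\sS(r)g\ge g+r\big(Ag+\cL^\theta g-\varphi(k)\big)-Cr^2
\]
for simple $\theta$ with $\kappa(\theta)<k\le k_{2R}$. By Lemma \ref{lem:recovery}(iii), $C$ does not depend on $\theta$ or $g$. Taking the supremum gives the lower bound.

For $\eta>0$, mollification gives $\psi\in C_b^\infty(\R^d)$ with $\sA g+\eta\le\psi\le\sA g+3\eta$ and $\|\psi\|_2\le C_{R,\eta}$. By \eqref{eq:Alip}, $v(r):=g+r\psi$ satisfies $\partial_rv\ge\sA v$ for $r\le r_{R,\eta}$. For these $r$, \eqref{eq:super} gives $\sS(r)g\le g+r(\sA g+3\eta)$.
\end{proof}

We call $w\in\BUC([0,\infty)\times\R^d)$ a \emph{viscosity subsolution} if $\partial_tv(t,x)\le\sA v(t,x)$ whenever $I\subset(0,\infty)$ is an open interval, $v$ is smooth on $I\times\R^d$, and $w-v$ attains its maximum over $I\times\R^d$ at $(t,x)$. Supersolutions are defined with minima and the reverse inequality. A solution is both.

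\begin{theorem}\label{thm:convex}
Let $(c_n)$ have characteristics and let \eqref{eq:growth} hold. For $f\in\BUC(\R^d)$, the function $u(t,x):=\sS(t)f(x)$ is the unique viscosity solution of $\partial_tu=\sA u$ with $u(0)=f$.
\end{theorem}
\begin{proof}
Suppose that $u-v$ has the maximum $0$ at $(t,x)$. By Propositions \ref{prop:semi} and \ref{prop:gen},
\[
v(t,x)=\sS(r)u(t-r)(x)\le\sS(r)v(t-r)(x)=v(t-r,x)+r\sA v(t-r,x)+o(r).
\]
So $u$ is a subsolution. Reversing the inequality shows that it is a supersolution.

For uniqueness we first compare with smooth functions. Let $w$ be a subsolution. Let $v$ be smooth and bounded below on $[t_0,\infty)\times\R^d$, with $\partial_tv\ge\sA v$ and $v(t_0)\ge w(t_0)$. We claim that $w\le v$. If not, $F:=w-v-\eta(t-t_0)$ has a finite supremum $m>0$ for some $\eta>0$. By uniform continuity, there is $r>0$ such that $F<m/2$ for $t\le t_0+2r$. For $\eps<m/2$, choose a point at which $F>m-\eps$. Add to $F$ the translate to this point of $\eps\zeta$, where $\zeta$ is a fixed smooth function supported in the ball of radius $r$ with $0\le\zeta\le1=\zeta(0)$. The sum exceeds $m$ at the centre and is at most $m$ outside the ball, so it attains its maximum. At a maximum point, the subsolution property and \eqref{eq:Alip} give $\partial_tv+\eta\le\sA v+C\eps$. For small $\eps$ this is a contradiction. In the same way, a supersolution $w$ dominates every smooth $v$ which is bounded above and satisfies $\partial_tv\le\sA v$ and $v(t_0)\le w(t_0)$.

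Now let $w$ be a solution with $w(0)=f$. Comparing with $u^\eps+\|u^\eps(0)-f\|_\infty$, see \eqref{eq:moll}, gives $w\le u$. Comparing with $P^\theta_{t-t_0}g-(t-t_0)\varphi(k)$, for $g\in C_b^\infty(\R^d)$ with $g\le w(t_0)$ and $\kappa(\theta)<k$, $\varphi(k)<\infty$, shows that $w$ is excessive. Hence $w\ge u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(ii) If $(c_n)$ has characteristics, apply Proposition \ref{prop:semi} and Theorem \ref{thm:convex}. If it is degenerate, then $\beta_n^\eps(s)\to\infty$ for all $\eps$ and $s$. The construction in Lemma \ref{lem:recovery}(ii), with $\gamma=0$, then works for every $b\in\R^d$. For $0<r<t$ and every $y$, it gives
\[
\liminf_n\sS^n(r)f(y)\ge\sup_{y'}Ef(y'+X_r)=:m_r .
\]
By equicontinuity this holds locally uniformly in $y$. We bound the remaining steps from below by convolution with powers of $\rho_n$, which are tight, and obtain $\liminf_n\sS^n(t)f(x)\ge m_r$. Finally, $m_r\to\sup f$ as $r\downarrow0$.

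(iii) Taking $\xi\in\{0,r\}$ gives $\beta_n^\eps(s)\ge\min\{r/h,sr/c_n(r)\}$ for $r\le\eps$. This proves \eqref{eq:comp}. Conversely, let $(\beta,c)$ be as stated, and put $\beta(0):=\beta(0+)$ and $\ell(y):=\inf\{s>0:\beta(s)\ge y\}$. Define
\[
c_n(r):=\min\{c(r),h\ell(r/h)\}\quad\text{for }r\le\sqrt h,\qquad c_n(r):=c(r)\quad\text{for }r>\sqrt h .
\]
These are costs converging to $c$. The constant $\xi=h\beta(s)$ shows that $\beta_n^\eps(s)\ge\beta(s)$ for large $n$. Put $\sigma_\eps:=\sup_{0<r\le\eps}r/c(r)$. If $r\le\eps$ and $y:=c_n(r)/h<\infty$, then $r/h\le\beta(y)+(\sigma_\eps-\sigma)y$, whichever term defines $c_n(r)$. Jensen's inequality gives $\beta_n^\eps(s)\le\beta(s)+(\sigma_\eps-\sigma)s$, so \eqref{eq:char} holds.

By Lemma \ref{lem:dual}, $(G_k)$ determines $(K_\lambda)$. It remains to recover $(\beta,c)$ from $(K_\lambda)$. Let $0<r_1<r_2<r_3$, and let $g$ be smooth with $0\le g\le1$, $g=0$ on $\{|y|\le r_2\}$, and $g=1$ on $\{|y|\ge r_3\}$. If $\lambda c(r_3)<1$, then $g^\lambda(0)>0$ and $K_\lambda g(0)=\infty$. If $\lambda c(r_1)\ge1$, then $g^\lambda=g$ near $0$ and $K_\lambda g(0)<\infty$. This determines the left-continuous function $c$, and hence $\sigma$.

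Next, take $\chi\in C_c^\infty(\R^d)$ with $|\nabla\chi|\le1=|\nabla\chi(0)|$, and put $g:=\eps\chi(\cdot/\eps)$. If $\lambda>\sigma$ and $\eps$ is small, then
\[
g(y+a)-g(y)\le\min\{|a|,2\eps\|\chi\|_\infty\}\le\lambda c(|a|)\qquad\text{for all }y,a .
\]
So $g^\lambda=g$ and $K_\lambda g(0)=\sup_s(\beta(s)-\lambda s)$. By \eqref{eq:comp} and concavity, all slopes of $\beta$ are at least $\sigma$. Therefore these values determine $\beta$.

(i) Sufficiency is (ii), and subsequences were discussed at the start of this section. Suppose that the limits exist and that $(c_n)$ is not degenerate. Then some subsequence has characteristics $(\beta,c)$, so the limit is strongly continuous at $t=0$. Consequently no subsequence is degenerate. By Proposition \ref{prop:gen} and (iii), every subsequence has a further one with the same characteristics $(\beta,c)$.

It follows that $c_n\to c$ at continuity points, and that $\liminf_n\beta_n^\eps(s)\ge\beta(s)$ for all $\eps$. If the second limit in \eqref{eq:char} exceeded $\beta(s)+\eta$ for some $\eta>0$, there would be $n_j\uparrow\infty$ with $\beta_{n_j}^{1/j}(s)>\beta(s)+\eta$. By monotonicity in $\eps$, no subsequence of $(c_{n_j})$ could have characteristics $(\beta,c)$. Hence \eqref{eq:char} holds.

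(iv) If $c=\infty$ on $(0,\infty)$, then $\kappa(\theta)<\infty$ forces $a=0$ $\gamma$-almost everywhere, and Lemma \ref{lem:dual} gives $G_kg=\beta(k)|\nabla g|$. Otherwise $c(|a|)<\infty$ for some $a\ne0$. If $g$ vanishes near $0$ and $g(a)>0$, a small multiple of $\delta_{(0,a)}$ shows that $G_kg(0)>0$. So $G_k$ is not local.
\end{proof}

Proposition \ref{prop:intro} and Theorem \ref{thm:intro} now follow from Proposition \ref{prop:semi}, Theorem \ref{thm:class}, and the table in Remark \ref{rem:table}. For $p\le1$ the first term in \eqref{eq:K} vanishes. Indeed, $\beta=0$ if $p<1$, while for $p=1$ the condition $g^\lambda(x)=g(x)$ implies $|\nabla g(x)|\le\lambda$.

\section{Path space and rate of convergence}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:donsker}]
Here $\sA=A+G_k$, and $S_n$ is sublinear. Let $(\mathcal F_t)$ be the filtration generated by $Y$.

(a) Let $Q_n\in\cP_n$ and $g\in C_b^\infty(\R^d)$. For bounded stopping times $\tau\le\tau'\le\tau+r$, Lemma \ref{lem:key} and optional stopping give
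\[
E_{Q_n}g(Y_{\tau'}-Y_\tau)\le g(0)+(r+h)\big(\|\sA g\|_\infty+o(1)\big).
\]
Let $\chi\ge0$ be smooth, with $\chi(0)=0$ and $\chi=1$ outside the unit ball. Taking $g=\chi_R$ with large $R$, $\tau=0$, and $\tau'$ the exit time from the ball of radius $R$ stopped at $r$, we get compact containment from \eqref{eq:barrier}. Taking small $R$ verifies Aldous' tightness criterion \cite[Theorem VI.4.5]{JS}.

Let $Q$ be a limit point. Let $r<t$, and let $\Phi\ge0$ be a bounded continuous function of finitely many coordinates up to time $r$. By Lemma \ref{lem:key},
\[
E_{Q_n}\Big[\Phi\Big(g(Y_t)-g(Y_r)-\int_r^t\sA g(Y_s)\,ds\Big)\Big]\le o(1).
\]
This passes to the limit if none of the times involved is a fixed discontinuity of $Q$. By right-continuity, $Q\in\cP$. Applying the supermartingale property to $-g$ and $g^2$ shows that $E_Q|g(Y_t)-g(Y_r)|^2\le C_g|t-r|$ for every $Q\in\cP$. So these laws have no fixed discontinuities.

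(b) Let $F=f_m(Y_{t_1},\dots,Y_{t_m})$, where $0=t_0<t_1<\dots<t_m$ and $f_m\in\BUC(\R^{dm})$. With $y_0:=0$, define backwards
\[
f_{j-1}(y_1,\dots,y_{j-1}):=\sS(t_j-t_{j-1})\big[f_j(y_1,\dots,y_{j-1},\cdot)\big](y_{j-1}).
\]
Define $f_j^n$ in the same way, using $\lfloor t_j/h\rfloor-\lfloor t_{j-1}/h\rfloor$ steps of $S_n$. All these functions are uniformly bounded and have a common modulus of continuity. We claim that, for $Q\in\cP$,
\begin{equation}\label{eq:cyl}
E_QF\le f_0=\lim_nf_0^n\le\liminf_n\sup_{Q'\in\cP_n}E_{Q'}F .
\end{equation}

If $v$ is smooth and $\partial_tv\ge\sA v$, then $r\mapsto v(t-r,Y_r)$ is a $Q$-supermartingale on $[0,t]$. To see this, freeze the time variable on a fine partition and use \eqref{eq:Alip}. By \eqref{eq:moll}, it follows that $E_Q[g(Y_t)\mid\mathcal F_r]\le\sS(t-r)g(Y_r)$ for $g\in\BUC(\R^d)$. By uniform continuity and a countable partition of the parameter space, $g$ may also depend on earlier coordinates as $f_j$ does. This gives the first inequality in \eqref{eq:cyl}.

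For the equality, let $g_n\to g$ boundedly and locally uniformly. Given $\eta>0$, for each $R$ and large $n$ we have $|g_n-g|\le\eta+C\chi_R$, with $C$ independent of $R$. Sublinearity gives $|S_n^jg_n-S_n^jg|\le\eta+CS_n^j\chi_R$. By \eqref{eq:barrier}, the left side tends to zero pointwise if $jh$ stays bounded. Backward induction now shows that $f_j^n\to f_j$ locally uniformly.

The last inequality in \eqref{eq:cyl} follows by choosing a nearly optimal $\nu$ in every step. By uniform continuity, the choice can be made constant on the cells of a countable Borel partition.

(c) Suppose that $Q\in\cP$ stays at positive Prokhorov distance from $\cP_n$ along a subsequence. As the space of laws is separable, we may assume that $\cP_n$ converges in the sense of Kuratowski to a set $\mathcal K$ along this subsequence. The ball $\{\cT_n\le kh\}$ is convex, hence so are $\cP_n$ and $\mathcal K$. By (a), $\mathcal K$ is a nonempty compact subset of $\cP$, and the maps $Q'\mapsto E_{Q'}F$ are continuous at every point of $\cP$. So \eqref{eq:cyl} gives $E_QF\le\max_{Q'\in\mathcal K}E_{Q'}F$ for all $F$ as in (b). These $F$ form a vector space which separates the points of $\cP$. The Hahn--Banach theorem yields $Q\in\mathcal K$, a contradiction.
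\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $\omega=\omega_n$, and let $P_r$ be the heat semigroup. Constants may depend on $d$, $\delta$, $f$, and $t$, and $n$ is large. We use
\begin{gather*}
\Lip(P_rg)\le r^{-1/2}\|g\|_\infty,\qquad\Lip(\nabla P_rg)\le r^{-1/2}\Lip(g),\\
\|\Lambda g-\Lambda g'\|_\infty\le\Lip(g-g'),\qquad\Lip(\Lambda g)\le\Lip(\nabla g).
\end{gather*}

(a) Consider the equation
\[
w(r)=P_rf+\delta\int_0^rP_{r-s}\Lambda w(s)\,ds .
\]
For large $N$, its right-hand side is a contraction in the norm $\sup_re^{-Nr}(\|w(r)\|_\infty+\Lip(w(r)))$. It also preserves the bound $\Lip(\nabla w(r))\le2\Lip(f)e^{Nr}r^{-1/2}$, since
\[
\sup_{r>0}\sqrt r\int_0^r(r-s)^{-1/2}s^{-1/2}e^{-N(r-s)}\,ds\le CN^{-1/2}.
\]
So there is a solution with $\Lip(w(r))\le C$ and $\Lip(\nabla w(r))\le Cr^{-1/2}$ on $(0,t+1]$. Restarting the equation at time $r$ gives $\|w(r+s)-w(r)\|_\infty\le C\sqrt s$ and $\|\nabla w(r+s)-\nabla w(r)\|_\infty\le C\sqrt{s/r}$. Consequently,
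\begin{equation}\label{eq:wstep}
\|w(r+h)-P_hw(r)-\delta h\Lambda w(r)\|_\infty\le Ch^{3/2}r^{-1/2}\qquad\text{for }0<r\le t .
\end{equation}

(b) Let $g$ be bounded with $\Lip(\nabla g)\le M$, and let $|y|\le\omega/2$. We claim that
\begin{equation}\label{eq:two}
\delta h\Lambda g(\cdot+y)-CMh^{3/2}\le S_ng-P_hg\le\delta h\Lambda g+CMh\omega+C\|g\|_\infty h^2 .
\end{equation}
The event $\{|X_h|>2\sqrt d\,\omega\}$ has probability at most $2dh^2$. Outside this event,
\[
g(x+X_h+U)-g(x+X_h)\le(\Lambda g(x)+CM\omega)|U| .
\]
Since $E|U|\le\delta h$, the upper bound follows.

The quotient $(g(x+a)-g(x))/|a|$ is $M$-Lipschitz in $x$, and in $|a|$ when the direction of $a$ is fixed. Up to an error $M\sqrt h$, we may therefore restrict the supremum defining $\Lambda g$ to $|a|\ge\sqrt h$. Fix such an $a$. The event $\{|X_h-y|\le\sqrt h\}$ has probability at least
\[
C^{-1}\exp\Big(-\tfrac12\big(\tfrac12\sqrt{\log(1/h)}+1\big)^2\Big)\ge C^{-1}h^{1/4}\ge\delta\sqrt h .
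\]
So we can put $U=a$ on a part of it with probability $\delta h/|a|$, and $U=0$ elsewhere. This gives the lower bound.

Apply \eqref{eq:two} with $y=0$ and $g=w(ih)$ for $i\ge1$, use \eqref{eq:wstep}, and sum over $i$. The first step has error $O(h)$. We obtain
\begin{equation}\label{eq:err}
-C\sqrt h\le\sS^n(r)f-w(r)\le C\omega\qquad\text{for }r\le t .
\end{equation}
In particular $w(r)=\sS(r)f$, and the first assertion is proved.

(c) Suppose that $w(t)$ is not constant, and put $F_r:=\Lambda w(r)$. Then $\sup F_t>0$. On the other hand, $F_t\le\eta$ at a maximizer of $w(t,x)-\eta|x|$, for every $\eta>0$. So $F_t$ is not constant. Hence there are a unit vector $e$ and a probability density $\zeta\in C_c^\infty(\R^d)$ with
\[
-\int F_t\,\partial_e\zeta\,dx=:4m>0 .
\]
Fix $\tau\in(0,t/2)$; the constants $C$ below do not depend on $\tau$. Put $i_0:=\lceil(t-\tau)/h\rceil$ and $J:=\lfloor t/h\rfloor$. For $i_0\le i<J$, define
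\[
\psi_i:=F_{ih}(\cdot+\omega e/2)-F_{ih},\qquad z_{i_0}:=0,\qquad z_{i+1}:=P_hz_i+\delta h\psi_i .
\]
By (a), $\|\psi_i\|_\infty\le C\omega$ and $\Lip(\psi_i)\le C$. The smoothing property of $P_r$ then gives $\Lip(z_i)\le C(h+\omega\sqrt\tau)$. By the definition of $\cW_1$,
\[
S_n(g+z)\ge S_ng+P_hz-\delta h\Lip(z).
\]
Together with \eqref{eq:wstep} and \eqref{eq:two} for $y=\omega e/2$, this yields
\[
S_n\big(w(ih)+z_i\big)\ge w((i+1)h)+z_{i+1}-Ch\big(\sqrt h+\omega\sqrt\tau\big).
\]
Starting from the lower bound in \eqref{eq:err} at time $i_0h$ and iterating, we get
\[
\sS^n(t)f-w(t)\ge z_J-C\sqrt h-C\omega\tau^{3/2}.
\]
As $\tau\to0$ and $n\to\infty$, uniformly in $r\le\tau$ and $i_0\le i<J$,
\[
\frac1\omega\int(P_r\zeta)\,\psi_i\,dx=\int F_{ih}\,\frac{P_r\zeta(\cdot-\omega e/2)-P_r\zeta}\omega\,dx\longrightarrow2m .
\]
So for small $\tau$ and large $n$ we have $\int\zeta z_J\,dx\ge\delta m\omega(\tau-2h)$. Therefore
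\[
\liminf_n\omega_n^{-1}\|\sS^n(t)f-w(t)\|_\infty\ge\delta m\tau-C\tau^{3/2},
\]
which is positive for small $\tau$.

Finally, if $0\le f\in C_0(\R^d)$ and $f\ne0$, then $w(t)\ge P_tf>0$ and $w(t)\in C_0(\R^d)$. So $w(t)$ is not constant.
\end{proof}

\end{document}
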